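\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand*{\de}{\partial}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\lap}{\Delta}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\cQ}{\mathcal{Q}}
\newcommand*{\cF}{\mathcal{F}}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\re}{Re}

\title[Partial regularity in the thin obstacle problem]{A short proof of free boundary partial regularity in the thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franceschini and Serra proved that, at every contact point outside a set of dimension $n-3$, a solution of the thin obstacle problem in $\R^n$ equals a 2D homogeneous solution plus an error one order higher. We give a short proof of this theorem. It treats all frequencies together, and relies only on the optimal regularity of solutions and on the classical monotonicity formulas.
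\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The thin obstacle problem}
Let $n\ge3$ and let $B_r\subset\R^n$ be the open ball of radius $r$ about the origin. We study functions $u\in H^1(B_2)$, $u\not\equiv0$, which satisfy
\begin{equation}\label{eq:thin}
\begin{cases}
\lap u\le0 & \text{in } B_2,\\
u\ge0 & \text{on } B_2\cap\{x_n=0\},\\
\lap u=0 & \text{in } B_2\setminus\{u=0,\ x_n=0\},\\
u \text{ is even in } x_n.
\end{cases}
\end{equation}
They minimize the Dirichlet energy among the functions that have the same boundary values and are nonnegative on the \emph{thin space} $\{x_n=0\}$. The \emph{contact set} of $u$ is $\Lambda:=\{u=0,\ x_n=0\}$. We refer to \cite{Fe,PSU} for background.

\subsection{Almgren's frequency and blow-ups}
For $z\in\Lambda$ and $0<r<2-|z|$, put $f:=u(z+r\,\cdot\,)$ and
\begin{equation}\label{eq:DH}
H(r):=\int_{\de B_1}f^2,\qquad D(r):=\int_{B_1}|\nabla f|^2,\qquad \phi(r):=\frac{D(r)}{H(r)}.
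\end{equation}
The function $\phi$ is nondecreasing \cite{ACS}. Its limit $\phi(0+)$ is the \emph{frequency} of $z$, and $\Lambda_\lambda$ denotes the set of contact points of frequency $\lambda$. At such a point the \emph{blow-ups}, that is, the subsequential limits of $H(r)^{-1/2}u(z+r\,\cdot\,)$ as $r\downarrow0$, are $\lambda$-homogeneous solutions in $\R^n$.

A solution is called \emph{2D} if it is invariant under translations along an $(n-2)$-dimensional subspace of the thin space. Nonzero homogeneous 2D solutions of degree $\lambda\ge1$ exist exactly when $\lambda$ belongs to
\[
\cF:=\{1,2,3,\dots\}\cup\{\tfrac32,\tfrac72,\tfrac{11}2,\dots\}.
\]

\subsection{Main result}
We give a new proof of the main theorem of \cite{FrS}.

\begin{theorem}[Franceschini--Serra]\label{thm:main}
Let $n\ge3$ and let $u\not\equiv0$ solve \eqref{eq:thin}. There is a set $\Sigma\subset\Lambda$ with the following properties.
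\begin{itemize}
\item $\dim_{\mathcal H}\Sigma\le n-3$.
\item Every $z\in\Lambda\setminus\Sigma$ has frequency $\lambda\in\cF$, and there is a nonzero $\lambda$-homogeneous 2D solution $q$ such that
\begin{equation}\label{eq:expansion}
u(z+x)=q(x)+O(|x|^{\lambda+1})\quad\text{as } x\to0.
\end{equation}
\end{itemize}
\end{theorem}

As shown in \cite{FrS}, Whitney's extension theorem then covers the free boundary by countably many $C^{1,1}$ manifolds of dimension $n-2$, up to a set of dimension at most $n-3$. We do not repeat that deduction.

The only results on the thin obstacle problem that we use are the classical ones listed in Theorem \ref{thm:known}.

\subsection{A survey of previous results}
Earlier work is best described one class of frequencies at a time.
\begin{itemize}
\item \emph{Even frequencies.} Garofalo and Petrosyan \cite{GP} proved that the blow-up is unique, and Colombo, Spolaor and Velichkov \cite{CSV1} found a logarithmic rate of convergence. The error $O(|x|^{\lambda+1})$ outside a set of dimension $n-3$ is due to Fern\'andez-Real and Jhaveri \cite{FeJ}, who built on \cite{FiS}.

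\item \emph{Odd frequencies.} Uniqueness of the blow-up was proved in \cite{FRS1}, and a power rate by Savin and Yu \cite{SY1}; see also \cite{CV}. A point of frequency $3$ on the boundary of the contact set was recently constructed in \cite{Fe2}.

\item \emph{Frequencies in $\frac32+2\N$.} The case $\lambda=\frac32$ goes back to \cite{ACS}. For larger $\lambda$, the blow-up is unique at $\mathcal H^{n-2}$-almost every point \cite{FoS,CSV2}, and \cite{SY2} studies half-space profiles with $\lambda=\frac72$ in $\R^3$. The treatment of this class up to codimension $3$ was the main contribution of \cite{FrS}.

\item \emph{Frequencies outside $\cF$.} They do occur \cite{FSa}, but only on a set of dimension at most $n-3$; see \cite{FoS}.
\end{itemize}
The proof in \cite{FrS} is the only earlier proof of Theorem \ref{thm:main} that we know. It quotes \cite{FeJ} and \cite{SY1} for integer frequencies, two dimension estimates from \cite{FRS1,FRS2}, and the truncated frequency technique of \cite{FRS1}. None of these is needed here.

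\section{Explanation of the proofs and organization of the paper}

\subsection{}
Write $u_{z,r}:=r^{-\lambda}u(z+r\,\cdot\,)$ and $\cR f:=x\cdot\nabla f-\lambda f$. We keep the division into two steps of \cite{FrS}, and change the proof of each.

\smallskip
\noindent\textbf{Step 1.} Outside a set of dimension $n-3$, $u_{z,r}$ converges to a nonzero 2D solution $q$ at some rate $r^\beta$.

\smallskip
\noindent\textbf{Step 2.} Any such rate improves to the rate $r$.

\subsection{Proof of the first step}
Call a scale $r$ \emph{good} at $z$ if the distance from $u_{z,r}$ to the homogeneous 2D solutions is at most a fixed multiple of $|\cR u_{z,r}|$. The Weiss energy is at most quadratic in this distance, and its derivative is the square of $\cR u_{z,r}$. So it drops by a fixed factor at each good scale. Since it is monotone, a positive proportion of good scales gives a power rate.

The main observation is that \emph{among any $n-1$ quantitatively independent points at scale $r$, the scale is good for at least one}. Take the point where $\cR u_{z,r}$ is largest. The identity
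\begin{equation}\label{eq:twopoints}
(z'-z)\cdot\nabla u=\big[(x-z)\cdot\nabla u-\lambda u\big]-\big[(x-z')\cdot\nabla u-\lambda u\big]
\end{equation}
shows that its defect of homogeneity also controls $n-2$ tangential derivatives of $u$. An ODE in the remaining angular variable then produces the 2D solution. Thus the points at which a given scale is bad lie close to an $(n-3)$-plane, and a count of balls finishes the step.

In \cite{FrS} the corresponding alternative is proved by compactness, under the assumption that $u$ is already close to a 2D solution. That closeness must be carried across the bad scales by a Monneau-type formula. Our estimate is direct and has no smallness assumption, so nothing has to be proved at the bad scales.

\subsection{Proof of the second step}
The homogeneities of the problem linearized at $q$ lie in $\lambda+\Z$. One blow-up argument therefore improves the rate to $r^\nu$ for every $\nu<1$. With this information the error term in the Weiss and Monneau formulas for $u-q$ is integrable even at $\nu=1$, and two integrations give the rate $r$. No frequency formula for $u-q$ is required.

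\subsection{Borrowed ideas}
Counting the proportion of good scales is the strategy of \cite{FrS}, where it is adapted from \cite{FRS2}. Bounding directional derivatives by the frequency drops at nearby points, through \eqref{eq:twopoints}, comes from \cite{DMSV,FoS}. Estimates near cylindrical profiles in terms of the remainder in a monotonicity formula go back to \cite{Si,KW}. The covering in Proposition \ref{prop:density} is that of Cheeger and Naber \cite{CN}.

Weiss and Monneau formulas for $u-q$ appear in \cite{GP,FiS}. Lemma \ref{lem:error} is one half of the nonlinear estimate of \cite{FrS}, with a shorter proof. The choice of scales in Lemma \ref{lem:almost} is a variant of a known blow-up device, used for instance in \cite{Se}. The change of dimension in Lemma \ref{lem:liouville} is classical \cite{Wei}.

What we add is the unconditional estimate of Lemma \ref{lem:stability}, its use at the point of largest defect in Lemma \ref{lem:flat}, and the route to the endpoint rate in Section \ref{sec:sharp}.

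\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the known results and two elementary lemmas. Step 1 occupies Sections \ref{sec:good} and \ref{sec:decay}, and Step 2 is in Section \ref{sec:sharp}. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We set $\N=\{0,1,2,\dots\}$. We write $x=(y,x_{n-1},x_n)$ with $y\in\R^{n-2}$, and $x_{n-1}+ix_n=\rho e^{i\theta}$ with $|\theta|\le\pi$. Let $B_r^+:=B_r\cap\{x_n>0\}$ and $B_r':=B_r\cap\{x_n=0\}$. On the thin space, $\de_n$ is the derivative from above. A \emph{solution in $B_t$} solves \eqref{eq:thin} with $B_t$ in place of $B_2$.

A number $\lambda\ge1$ is fixed in each statement. Let $\cQ_\lambda$ be the set of $\lambda$-homogeneous 2D solutions, including $0$. We put
\begin{gather*}
u_{z,r}:=r^{-\lambda}u(z+r\,\cdot\,),\qquad \cR f:=x\cdot\nabla f-\lambda f,\\
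W(f):=\int_{B_1}|\nabla f|^2-\lambda\int_{\de B_1}f^2,\qquad A(f):=\inf_{q\in\cQ_\lambda}\sup_{B_2}|f-q|.
\end{gather*}
Note that $r\de_r u_{z,r}=\cR u_{z,r}$.

\subsection{Known results}

\begin{theorem}[\cite{AC,ACS}; see also {\cite[Chapter 9]{PSU}}]\label{thm:known}
Let $u\not\equiv0$ be a solution in $B_t$.
\begin{enumerate}
\item For $s<t$ we have $\|u\|_{C^{1,1/2}(\overline{B_s^+})}\le C(n,s,t)\sup_{B_t}|u|$. Moreover $\min\{u,-\de_nu\}=0$ on $B_t'$, and $\lap u$ is the measure with density $2\de_nu$ on $B_t'$.
\item At each $z\in\Lambda$, with the notation \eqref{eq:DH}, $H$ is positive, $\phi$ is nondecreasing, and
\[
D=\int_{\de B_1}f\,x\cdot\nabla f,\qquad rH'=2D,\qquad rD'=2\int_{\de B_1}(x\cdot\nabla f)^2.
\]
\item If $z\in\Lambda_\lambda$, every sequence $r_k\downarrow0$ has a subsequence along which $H(r_k)^{-1/2}u(z+r_k\,\cdot\,)$ converges in $C^1_{\rm loc}(\{x_n\ge0\})$ to a nonzero $\lambda$-homogeneous solution.
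\end{enumerate}
\end{theorem}

Blow-ups are locally Lipschitz and vanish at the origin, so all frequencies are at least $1$. For $z\in\Lambda_\lambda$ we have $W(u_{z,r})=r^{-2\lambda}(D-\lambda H)$, and (2) gives the Weiss formula \cite{W,GP}:
\begin{equation}\label{eq:weiss}
W(u_{z,r})\ge0,\qquad r\frac{d}{dr}W(u_{z,r})=2\int_{\de B_1}(\cR u_{z,r})^2.
\end{equation}

\subsection{Homogeneous solutions in 2D}\label{sub:2D}
The function $\rho^\lambda g(|\theta|)$ is a solution if and only if $g''+\lambda^2g=0$ on $[0,\pi]$ and
\begin{equation}\label{eq:bc}
\min\{g(0),-g'(0)\}=0,\qquad \min\{g(\pi),g'(\pi)\}=0.
\end{equation}
The first condition says that $g$ is a nonnegative multiple of $\cos\lambda\theta$ or of $-\sin\lambda\theta$. Imposing the second, we find that $\cQ_\lambda=\{0\}$ if $\lambda\notin\cF$. If $\lambda\in\cF$, then up to an orthogonal transformation of the thin space every $q\in\cQ_\lambda$ has the form
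\begin{equation}\label{eq:models}
q=\begin{cases}
\tau\rho^\lambda\cos\lambda\theta & \text{if $\lambda$ is even or $\lambda\in\frac32+2\N$},\\
-\tau\rho^\lambda\sin\lambda|\theta| & \text{if $\lambda$ is odd},
\end{cases}
\qquad\tau\ge0.
\end{equation}
In particular $\cQ_\lambda$ is closed under uniform convergence on $B_2$.

\subsection{Elliptic estimates}

\begin{lemma}\label{lem:sub}
Let $u,\tilde u$ be solutions in a ball containing $\overline{B_t}$, and let $e$ be a vector in the thin space. Let $f$ be one of $u-\tilde u$, $\de_eu$, $\cR u$. Then $f^+$ and $f^-$ are continuous and subharmonic, and for $s<t$
\[
\sup_{B_s}|f|+\|\nabla f\|_{L^2(B_s)}\le C(n,s,t)\|f\|_{L^2(\de B_t)}.
\]
\end{lemma}

\begin{proof}
Continuity follows from Theorem \ref{thm:known}(1). It suffices to check that $\pm f$ is subharmonic in the open set $\{\pm f>0\}$; the estimate then follows from the Poisson formula and the Caccioppoli inequality.

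At points of the thin space where $u>\tilde u$ we have $u>0$. Hence $\lap(u-\tilde u)=-\lap\tilde u\ge0$ in $\{u>\tilde u\}$, and the roles of $u$ and $\tilde u$ can be exchanged. The functions $\de_eu$ and $\cR u$ are harmonic outside $\Lambda$. They vanish on $\Lambda$, because there $u$ attains its minimum over the thin space.
\end{proof}

\subsection{An energy inequality}
The next lemma is used in both steps. For a solution $u$ in $B_2$ and $q\in\cQ_\lambda$, define
\[
a(u,q):=\int_{B_1}u\,|\lap q|=-2\int_{B_1'}u\,\de_nq\ \ge0.
\]

\begin{lemma}\label{lem:energy}
Let $w:=u-q$, $\eta:=\sup_{B_2}|w|$ and $Z:=\supp\lap q$. Then
\begin{gather}
W(u)\le\int_{\de B_1}w\,\cR u+a(u,q),\label{eq:energy}\\
a(u,q)\le C(n)\,\eta\sup_{Z\cap B_1}u\le C(n)\,\eta^2,\label{eq:acrude}
\end{gather}
where the supremum is $0$ if $Z=\emptyset$.
\end{lemma}

\begin{proof}
We apply Green's formulas in $B_1^+$. Since $u\,\de_nu=0$ on $B_1'$, we have $W(u)=\int_{\de B_1}u\,\cR u$. Since $x\cdot\nabla q=\lambda q$, and $q\,\de_nu\le0$ on $B_1'$,
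\[
\int_{\de B_1}q\,\cR u=\int_{\de B_1}(q\,x\cdot\nabla u-u\,x\cdot\nabla q)=2\int_{B_1'}(q\,\de_nu-u\,\de_nq)\le a(u,q).
\]
This gives \eqref{eq:energy}.

On $Z$ we have $q=0$, so $u=w\le\eta$. The measure $\lap w^+$ is nonnegative, and it equals $|\lap q|$ in $\{w>0\}$ by the proof of Lemma \ref{lem:sub}. Take a cut-off $0\le\xi\in C_c^\infty(B_2)$ with $\xi=1$ on $B_1$. Then
\[
\int_{B_1\cap\{w>0\}}|\lap q|\le\int\xi\,\lap w^+=\int w^+\lap\xi\le C\eta,
\]
and \eqref{eq:acrude} follows.
\end{proof}

\section{Good scales are frequent up to dimension reduction}\label{sec:good}

\subsection{}
Let $u$ solve \eqref{eq:thin}, let $z\in\Lambda$ and $0<8r<2-|z|$. Given $\lambda\ge1$ and $K>0$, we say that the scale $r$ is \emph{good} at $z$ if
\begin{equation}\label{eq:good}
A(u_{z,r})\le K\sup_{B_6}|\cR u_{z,r}|,
\end{equation}
and \emph{bad} if \eqref{eq:good} fails. The number $\lambda$ need not be the frequency of $z$, and need not lie in $\cF$. This section proves the following.

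\begin{proposition}\label{prop:density}
Let $\lambda\ge1$ and $\eps\in(0,\frac18)$. There are $K=K(n,\lambda,\eps)$ and a set $\Sigma_{\lambda,\eps}\subset\Lambda$ such that
\[
\dim_{\mathcal H}\Sigma_{\lambda,\eps}\le n-3+\frac{C(n)}{|\log\eps|},
\]
and, for every $z\in\Lambda\setminus\Sigma_{\lambda,\eps}$,
\begin{equation}\label{eq:density}
\liminf_{k\to\infty}\frac{\#\{0\le j<k:\ \eps^j\text{ is good at }z\}}{k}>0.
\end{equation}
\end{proposition}

\subsection{Distance from the 2D solutions}

\begin{lemma}\label{lem:stability}
Let $u$ be a solution in $B_4$ and let $L$ be an $(n-2)$-dimensional subspace of the thin space. Let $\nabla_L$ be the gradient along $L$. Then
\[
A(u)\le C(n,\lambda)\,\kappa,\qquad\text{where }\ \kappa:=\sup_{B_4}\big(|\cR u|+|\nabla_Lu|\big).
\]
\end{lemma}

\begin{proof}
We may assume $L=\{\rho=0\}$. Put $v:=\rho\,\de_\rho u-\lambda u=\cR u-y\cdot\nabla_yu$. By Lemma \ref{lem:sub},
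\[
\sup_{B_3}|v|+\|\nabla v\|_{L^2(B_3)}+\|\nabla\nabla_yu\|_{L^2(B_3)}\le C\kappa.
\]
In $\{x_n>0\}$ the equation $\lap u=0$ reads
\[
\de_\theta^2u+\lambda^2u=-\rho^2\lap_yu-\rho\,\de_\rho v-\lambda v.
\]
By Fubini's theorem there are $y_0$ with $|y_0|<1$ and $\rho_0\in(1,2)$ such that the function $g(\theta):=u(y_0,\rho_0\cos\theta,\rho_0\sin\theta)$ satisfies
\[
\int_0^\pi|g''+\lambda^2g|\,d\theta\le C\kappa.
\]
By Theorem \ref{thm:known}(1), $g$ belongs to $C^1([0,\pi])$ and satisfies \eqref{eq:bc}.

Let $p$ solve $p''+\lambda^2p=0$ with $p(0)=g(0)$ and $p'(0)=g'(0)$. Duhamel's formula gives $\|g-p\|_{C^1([0,\pi])}\le C\kappa$. By the first condition in \eqref{eq:bc}, $p=\tau p_1$ with $\tau\ge0$ and $p_1\in\{\cos\lambda\theta,-\sin\lambda\theta\}$. By the second,
\[
\tau\,\big|\min\{p_1(\pi),p_1'(\pi)\}\big|\le C\kappa.
\]
If this minimum is zero, then $q:=(\rho/\rho_0)^\lambda p(|\theta|)$ belongs to $\cQ_\lambda$. Otherwise the minimum is a nonzero number determined by $\lambda$ and the choice of $p_1$. Then $\tau\le C\kappa$, and we take $q:=0$.

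In both cases $w:=u-q$ satisfies $|w|\le C\kappa$ on the circle $\{y=y_0,\ \rho=\rho_0\}$. Since $|\nabla_yw|\le\kappa$, the same bound holds on $\{|y|\le2,\ \rho=\rho_0\}$. Finally $\rho\,\de_\rho w-\lambda w=v$. Hence, in cylindrical coordinates, for $|y|\le2$ and $0<\rho\le2$,
\[
|w(y,\rho,\theta)|=\Big|\Big(\frac{\rho}{\rho_0}\Big)^\lambda w(y,\rho_0,\theta)+\rho^\lambda\int_{\rho_0}^\rho\frac{v(y,t,\theta)}{t^{\lambda+1}}\,dt\Big|\le C\kappa.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\lambda\ge1$ and $\eps\in(0,\frac18)$. There is $K=K(n,\lambda,\eps)$ with the following property. For $r>0$, let $E_r$ be the set of contact points at which $r$ is bad. Then, for every ball $B$ of radius $r$, the set $E_r\cap B$ lies within distance $\eps r$ of an affine $(n-3)$-plane.
\end{lemma}

\begin{proof}
Rescale so that $r=1$, and suppose that the conclusion fails. We can then pick successively $z_0,\dots,z_{n-2}\in E_1\cap B$, each at distance at least $\eps$ from the affine hull of the previous ones. Let $L$ be the span of the vectors $z_j-z_0$. These vectors have length at most $2$ and span a parallelepiped of volume at least $\eps^{n-2}$. So every unit vector of $L$ is a combination of them with coefficients bounded by $C(n,\eps)$.

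Put
\[
v_j:=(x-z_j)\cdot\nabla u-\lambda u,\qquad \kappa_j:=\sup_{B_6(z_j)}|v_j|=\sup_{B_6}|\cR u_{z_j,1}|,
\]
and choose $i$ for which $\kappa_i$ is largest. The ball $B_4(z_i)$ is contained in every $B_6(z_j)$. In this ball,
\[
|(z_j-z_0)\cdot\nabla u|=|v_0-v_j|\le2\kappa_i\quad\text{for all } j,
\]
and therefore $|\nabla_Lu|\le C(n,\eps)\kappa_i$. Lemma \ref{lem:stability} gives $A(u_{z_i,1})\le C(n,\lambda,\eps)\kappa_i$. If $K$ is this last constant, the scale $1$ is good at $z_i$, a contradiction.
\end{proof}

\subsection{Dimension reduction}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Take $K$ and $E_r$ from Lemma \ref{lem:flat}. Let $X_k$ be the set of $z\in\Lambda$ such that $z\notin E_{\eps^j}$ for at most $k/|\log\eps|$ indices $j\in\{0,\dots,k-1\}$. Let $\Sigma_{\lambda,\eps}$ be the set of points that belong to infinitely many $X_k$. At a given point, all but finitely many of the scales $\eps^j$ are either good or bad. So \eqref{eq:density} holds outside $\Sigma_{\lambda,\eps}$.

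In the rest of the proof, constants depend only on $n$. Fix $J\subset\{0,\dots,k-1\}$ with $k-\#J\le k/|\log\eps|$, and let $Y:=\Lambda\cap\bigcap_{j\in J}E_{\eps^j}$. The part of $Y$ in a ball of radius $\eps^j$ is covered by $C\eps^{-n}$ balls of radius $\eps^{j+1}$. If $j\in J$, then $C\eps^{-(n-3)}$ such balls suffice, by Lemma \ref{lem:flat}. By induction on $j$, the set $Y$ is covered by
\[
C^{k+1}\eps^{-(n-3)k}\eps^{-3(k-\#J)}\le C^{k+1}e^{3k}\eps^{-(n-3)k}
\]
balls of radius $\eps^k$. There are at most $2^k$ choices of $J$. Hence, for $k\ge1$, the set $X_k$ is covered by $C_0^k\eps^{-(n-3)k}$ balls of radius $\eps^k$.

If $s>n-3+\log C_0/|\log\eps|$, the series $\sum_kC_0^k\eps^{(s-n+3)k}$ converges. Since $\Sigma_{\lambda,\eps}\subset\bigcup_{k\ge k_0}X_k$ for every $k_0$, we get $\mathcal H^s(\Sigma_{\lambda,\eps})=0$.
\end{proof}

\section{Frequent good scales imply accelerated decay}\label{sec:decay}

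We now complete Step 1.

\begin{proposition}\label{prop:decay}
Let $u$ solve \eqref{eq:thin}, let $\eps\in(0,\frac18)$ and $z\in\Lambda_\lambda\setminus\Sigma_{\lambda,\eps}$. There are $\beta>0$ and $q\in\cQ_\lambda\setminus\{0\}$ such that
\[
\sup_{B_2}|u_{z,r}-q|=O(r^\beta)\quad\text{as } r\downarrow0.
\]
\end{proposition}

\begin{proof}
Write $u_r:=u_{z,r}$ and $W(r):=W(u_r)$, and let $r$ be small. For each $s\in[7,8]$, Lemma \ref{lem:sub} gives
\[
\sup_{B_6}|\cR u_r|^2\le C\int_{\de B_s}(\cR u_r)^2\le C\int_{\de B_1}(\cR u_{sr})^2.
\]
Integrating in $s$ and using \eqref{eq:weiss}, we obtain
\begin{equation}\label{eq:drop}
\sup_{B_6}|\cR u_r|^2\le C\big(W(r/\eps)-W(r)\big).
\end{equation}
Next we take the infimum over $q\in\cQ_\lambda$ in Lemma \ref{lem:energy}:
\[
W(r)\le CA(u_r)\sup_{B_6}|\cR u_r|+CA(u_r)^2.
\]
If $r$ is good, \eqref{eq:good} and \eqref{eq:drop} turn this into $W(r)\le C_1\big(W(r/\eps)-W(r)\big)$, that is,
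\[
W(r)\le\frac{C_1}{1+C_1}\,W(r/\eps).
\]
Since $W$ is nonnegative and nondecreasing, \eqref{eq:density} gives $W(r)=O(r^{2\beta})$ for some $\beta>0$.

By \eqref{eq:drop}, $|r\de_ru_r|=|\cR u_r|\le Cr^\beta$ in $B_6$. So $u_r$ converges uniformly in $B_2$ to a function $q$, with $\sup_{B_2}|u_r-q|\le Cr^\beta$. Along the good scales $A(u_r)\to0$, by \eqref{eq:good}. Hence $q$ is the restriction of an element of $\cQ_\lambda$.

Finally, $rH'/H=2\phi\le2\lambda+\beta$ for small $r$, so $H(r)\ge cr^{2\lambda+\beta}$ with $c>0$. If $q$ were zero we would have $H(r)\le Cr^{2\lambda+2\beta}$. Thus $q\ne0$.
\end{proof}

\section{Accelerated decay implies the sharp rate}\label{sec:sharp}

\subsection{}
In this section $u$ solves \eqref{eq:thin}, $0\in\Lambda_\lambda$, and $q$ is given by \eqref{eq:models} with $\tau>0$. Constants may depend on $u$ and $q$. We write
\[
u_r:=u_{0,r},\qquad w_r:=u_r-q,\qquad m(r):=\|w_r\|_{L^2(\de B_1)},
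\]
and we assume that
\begin{equation}\label{eq:hyp}
m(r)=O(r^\beta)\quad\text{as } r\downarrow0,\ \text{ for some }\beta>0.
\end{equation}
Since $w_r(sx)=s^\lambda w_{sr}(x)$, Lemma \ref{lem:sub} gives
\begin{equation}\label{eq:sup}
\sup_{B_s}|w_r|\le C(s)\,m(2sr)\quad\text{whenever } sr<1.
\end{equation}
Step 2 is the following statement.

\begin{proposition}\label{prop:sharp}
If \eqref{eq:hyp} holds, then $u(x)=q(x)+O(|x|^{\lambda+1})$ as $x\to0$.
\end{proposition}

\subsection{The linearized problem}
On each of the two half-hyperplanes $\{\rho>0,\ \theta=0\}$ and $\{\rho>0,\ \theta=\pi\}$, either $q>0$ or $\de_nq<0$. We say that $Q$ solves the \emph{linearized problem} if it is locally bounded in $\R^n$, even in $x_n$, harmonic in $\{x_n>0\}$, smooth in $\{x_n\ge0,\ \rho>0\}$, and if on these half-hyperplanes
\begin{equation}\label{eq:lin}
\de_nQ=0\ \text{ where } q>0,\qquad Q=0\ \text{ where }\de_nq<0.
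\end{equation}

\begin{lemma}\label{lem:liouville}
Let $0<\mu<\nu<1$. Suppose that $Q$ solves the linearized problem and
\begin{equation}\label{eq:growth}
\|Q(s\,\cdot\,)\|_{L^2(\de B_1)}\le s^\lambda\max\{s^\mu,s^\nu\}\quad\text{for all } s>0.
\end{equation}
Then $Q=0$ in $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Consider $-d^2/d\theta^2$ on $(0,\pi)$, with the Neumann or Dirichlet conditions prescribed by \eqref{eq:lin}. Its eigenfunctions are
\begin{itemize}
\item $\cos\ell\theta$ with $\ell\in\N$, if $\lambda$ is even;
\item $\sin\ell\theta$ with $\ell\in1+\N$, if $\lambda$ is odd;
\item $\cos\ell\theta$ with $\ell\in\frac12+\N$, if $\lambda\in\frac32+2\N$.
\end{itemize}
In each case they are complete in $L^2(0,\pi)$, $2\ell\in\N$, and $\lambda-\ell\in\Z$. Let $\varphi$ be one of them. It suffices to show that $f(y,\rho):=\int_0^\pi Q\varphi\,d\theta$ vanishes.

Integrating by parts in $\theta$, we find
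\[
\lap_yf+\de_\rho^2f+\rho^{-1}\de_\rho f-\ell^2\rho^{-2}f=0\quad\text{for }\rho>0.
\]
This says that the function
\[
h(y,\xi):=|\xi|^{-\ell}f(y,|\xi|),\qquad(y,\xi)\in\R^{n-2}\times\R^{2\ell+2},
\]
is harmonic in $\{\xi\ne0\}$. Locally $|h|\le C|\xi|^{-\ell}$, so the singularity on $\{\xi=0\}$ is removable. Indeed, if $\ell>0$, a cut-off at $|\xi|=t$ produces an error $O(t^{-\ell}t^{-2}t^{2\ell+2})=O(t^\ell)$ in the distributional equation. If $\ell=0$, then $h$ is locally bounded and $\{\xi=0\}$ has zero capacity.

Let $\widehat B_s$ be the ball of radius $s$ in $\R^{n+2\ell}$. Since $h^2\rho^{2\ell+1}=f^2\rho$, \eqref{eq:growth} gives
\[
s^{-n-2\ell}\int_{\widehat B_s}h^2\le Cs^{-n-2\ell}\int_{B_s}Q^2\le Cs^{2(\lambda-\ell)}\max\{s^{2\mu},s^{2\nu}\}.
\]
Expand $h$ in homogeneous harmonic polynomials, which are orthogonal on balls. If the term of degree $d$ is nonzero, then letting $s\to0$ and $s\to\infty$ gives
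\[
\lambda-\ell+\mu\le d\le\lambda-\ell+\nu.
\]
No integer $d$ satisfies this, so $h=0$.
\end{proof}

\begin{lemma}\label{lem:almost}
If \eqref{eq:hyp} holds, then $m(r)=O(r^\nu)$ as $r\downarrow0$, for every $\nu\in(0,1)$.
\end{lemma}

\begin{proof}
Suppose that $r^{-\nu}m(r)$ is unbounded on $(0,1]$, and fix $0<\mu<\min\{\beta,\nu\}$. For each integer $k\ge1$, the continuous function
\[
r\mapsto\frac{m(r)}{r^\nu+r^\mu/k}
\]
tends to $0$ as $r\downarrow0$. So it attains its maximum over $(0,1]$ at some $r_k$. These maxima tend to infinity with $k$, hence $r_k\to0$. By maximality,
\[
m(sr_k)\le\max\{s^\mu,s^\nu\}\,m(r_k)\quad\text{for }0<s\le1/r_k.
\]
Thus $Q_k:=w_{r_k}/m(r_k)$ has norm $1$ in $L^2(\de B_1)$ and satisfies \eqref{eq:growth} for $s\le1/r_k$. By \eqref{eq:sup}, the $Q_k$ are locally uniformly bounded.

By \eqref{eq:hyp}, \eqref{eq:sup} and Theorem \ref{thm:known}(1), $u_{r_k}\to q$ in $C^1_{\rm loc}(\{x_n\ge0\})$. Consider a compact subset of the thin space and take $k$ large. If $q>0$ on this set, then $u_{r_k}>0$ and so $\de_nQ_k=0$ there. If $\de_nq<0$ on it, then $\de_nu_{r_k}<0$ and so $Q_k=0$ there.

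By even or odd reflection and interior estimates, a subsequence of $Q_k$ converges locally smoothly in $\{x_n\ge0,\ \rho>0\}$ to a solution $Q$ of the linearized problem. By dominated convergence, $Q$ satisfies \eqref{eq:growth} and $\|Q\|_{L^2(\de B_1)}=1$. This contradicts Lemma \ref{lem:liouville}.
\end{proof}

\subsection{The endpoint}
We first gain a small power in \eqref{eq:acrude}.

\begin{lemma}\label{lem:error}
Let $\tilde u$ be a solution in $B_2$ and let $\eta:=\sup_{B_2}|\tilde u-q|$. If $\eta$ is small enough, then $a(\tilde u,q)\le C\eta^{2+\frac1{9\lambda}}$. The smallness and $C$ depend only on $n$ and $q$.
\end{lemma}

\begin{proof}
If $\lambda$ is even or $\eta=0$, then $a(\tilde u,q)=0$. In the remaining cases $Z=\supp\lap q$ contains $\{x_n=0,\ x_{n-1}\le0\}$, and $|\de_nq|=\lambda\tau|x_{n-1}|^{\lambda-1}$ on $Z$. Put $w:=\tilde u-q$. Interpolating between $|w|\le\eta$ and the $C^{1,1/2}$ bound, we get $|\de_nw|\le C\eta^{1/3}$ on $B'_{7/4}$.

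At a point $x\in Z\cap B_{7/4}$ where $\tilde u>0$ we have $\de_n\tilde u=0$, hence $|x_{n-1}|^{\lambda-1}\le C\eta^{1/3}$. So all such points satisfy
\[
|x_{n-1}|<\delta:=C\eta^{\frac1{3\lambda}},
\]
and we may assume $\delta\le\frac18$. In particular $w=0$ on $S\cap B_{7/4}$, where $S:=\{x_n=0,\ x_{n-1}\le-\delta\}$.

Fix $z=(y_0,z_{n-1},0)\in Z\cap B_1$ with $\tilde u(z)>0$, and let $z^*:=(y_0,-\delta,0)$. Then $z\in B_{1/2}(z^*)\subset B_{7/4}$. With $\zeta:=x_{n-1}+\delta+ix_n$ and the principal branch of the cube root, define
\[
\Psi(x):=2n\re\zeta^{1/3}+|y-y_0|^2-(n-2)x_n^2.
\]
This function is continuous, and harmonic outside $S$. For $|\zeta|\le1$ we have $2\re\zeta^{1/3}\ge|\zeta|^{1/3}\ge|\zeta|^2$, so $\Psi(x)\ge|x-z^*|^2$. Therefore $w^+\le4\eta\Psi$ on the boundary of $B_{1/2}(z^*)\setminus S$. Since $w^+$ is subharmonic,
\[
\tilde u(z)=w(z)\le4\eta\Psi(z)\le8n\,\eta\,(2\delta)^{1/3}\le C\eta^{1+\frac1{9\lambda}}.
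\]
Inserting this in \eqref{eq:acrude} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Write $W:=W(u_r)$ and $P:=\int_{\de B_1}w_r\,\cR u_r$, so that $r(m^2)'=2P$. We combine \eqref{eq:energy}, Lemma \ref{lem:error}, \eqref{eq:sup}, and Lemma \ref{lem:almost} with an exponent close to $1$. This gives $\sigma,r_\circ,C_2>0$ such that
\begin{equation}\label{eq:PW}
P-W\ge-a(u_r,q)\ge-C_2r^{2+\sigma}\quad\text{for }0<r\le r_\circ.
\end{equation}

Now let $\nu\in(0,1)$ be arbitrary, and put $G_\nu(r):=r^{-2\nu}(W-\nu m^2)$. By \eqref{eq:weiss} and \eqref{eq:PW},
\[
rG_\nu'=2r^{-2\nu}\Big(\int_{\de B_1}(\cR u_r-\nu w_r)^2+\nu(P-W)\Big)\ge-2C_2r^{2+\sigma-2\nu}.
\]
We have $W\ge0$, and $m(r)=o(r^\nu)$ by Lemma \ref{lem:almost}. Hence $\liminf_{r\downarrow0}G_\nu(r)\ge0$. Integrating from $0$, we find
\[
W-\nu m^2\ge-\frac{2C_2}{\sigma}\,r^{2+\sigma}\quad\text{for }0<r\le r_\circ.
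\]
The right-hand side does not depend on $\nu$, so the inequality holds for $\nu=1$ as well. Using \eqref{eq:PW} once more,
\[
r\big(r^{-2}m^2\big)'=2r^{-2}\big((P-W)+(W-m^2)\big)\ge-Cr^\sigma.
\]
Integrating from $r$ to $r_\circ$ gives $m(r)\le Cr$. By \eqref{eq:sup}, $\sup_{B_1}|w_r|\le Cr$ for small $r$, which is the claim.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ be the set of contact points at which the second assertion of the theorem fails. Fix $\eps\in(0,\frac18)$. We show that $\Sigma$ is covered by countably many of the sets $\Sigma_{\lambda,\eps}$.

Let $\lambda\in\cF$ and $z\in\Lambda_\lambda\setminus\Sigma_{\lambda,\eps}$. By Proposition \ref{prop:decay}, hypothesis \eqref{eq:hyp} holds after a translation, a rescaling and an orthogonal transformation of the thin space. Proposition \ref{prop:sharp} then gives \eqref{eq:expansion}. Hence $\Sigma\cap\Lambda_\lambda\subset\Sigma_{\lambda,\eps}$.

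Now let $\lambda\in[1,\infty)\setminus\cF$, so that $\cQ_\lambda=\{0\}$. With $K=K(n,\lambda,\eps)$, put
\[
I_\lambda:=\{\lambda'\ge1:\ 3^{\lambda'}K|\lambda'-\lambda|<1\}.
\]
We claim that $\Lambda_{\lambda'}\subset\Sigma_{\lambda,\eps}$ for every $\lambda'\in I_\lambda$. If not, some $z\in\Lambda_{\lambda'}$ has arbitrarily small good scales. Inequality \eqref{eq:good} is unchanged when $u$ is multiplied by a positive constant. So, by Theorem \ref{thm:known}(3), it passes to a nonzero $\lambda'$-homogeneous blow-up $f$. Since $\cR f=(\lambda'-\lambda)f$, we get
\[
\sup_{B_2}|f|\le K|\lambda'-\lambda|\sup_{B_6}|f|=3^{\lambda'}K|\lambda'-\lambda|\sup_{B_2}|f|,
\]
which is impossible. This proves the claim. Each $I_\lambda$ is a relatively open neighborhood of $\lambda$ in $[1,\infty)$, so countably many of them cover $[1,\infty)\setminus\cF$.

Thus $\Sigma$ is covered as required, and Proposition \ref{prop:density} gives
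\[
\dim_{\mathcal H}\Sigma\le n-3+\frac{C(n)}{|\log\eps|}.
\]
The set $\Sigma$ does not depend on $\eps$, and letting $\eps\downarrow0$ concludes the proof.
\end{proof}

\end{document}
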